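\documentclass[a4paper]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newcommand{\Zo}{\mathbb{Z}}
\newcommand{\Qo}{\mathbb{Q}}
\newcommand{\Ro}{\mathbb{R}}
\newcommand{\Co}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}P}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\inte}{int}

\newcounter{stmcounter}[section]
\renewcommand{\thestmcounter}{\thesection.\arabic{stmcounter}}
\newcounter{thcounter}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[thcounter]{Theorem}
\newtheorem{cor}[thcounter]{Corollary}
\newtheorem{prop}[stmcounter]{Proposition}
\newtheorem{lemma}[stmcounter]{Lemma}
\newtheorem{defin}[stmcounter]{Definition}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{ex}[stmcounter]{Example}
\newtheorem{rem}[stmcounter]{Remark}
\newtheorem{con}[stmcounter]{Construction}

\begin{document}

\title{Origami structures on simply connected 6-manifolds}
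\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every closed simply connected $6$-manifold with torsion-free homology admits an origami form. The form can be chosen in any nonzero real cohomology class of degree two. In particular, all quasitoric $6$-manifolds and all smooth complete toric threefolds are origami manifolds, although some of them are not toric origami. The forms are assembled by connected sums along symplectic spheres, and the problem reduces to a statement about integer-valued cubic polynomials.
\end{abstract}

\maketitle

\section*{Introduction}

A folded symplectic form is a closed $2$-form which is allowed to degenerate, in the simplest possible way, along a hypersurface. It is an origami form if the null foliation of this hypersurface is a circle fibration \cite{cgp}. Which closed manifolds carry origami forms?

For folded symplectic forms the answer is known. Cannas da Silva \cite{ca} proved that every stably almost complex manifold of even dimension has one in each cohomology class. Her proof uses an $h$-principle and gives no control of the null foliation. The origami condition is far more restrictive. Cutting an origami manifold along its fold produces \emph{closed} symplectic manifolds \cite{cgw}, so one has to decompose the given manifold into complements of symplectic divisors in closed symplectic manifolds.

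The existence question has been studied mostly in the presence of a half-dimensional torus action, where it becomes combinatorial. Masuda and Park \cite{mp} showed that every simply connected closed $4$-manifold with an effective $T^2$-action is toric origami. In higher dimensions Ayzenberg, Masuda, Park and Zeng found an obstruction.

\begin{thm}[\cite{ampz}]\label{thmAMPZ}
In each dimension $2n\geqslant 6$ some quasitoric manifolds are not equivariantly homeomorphic to toric origami manifolds.
\end{thm}

This leaves open whether the obstruction belongs to the manifold or only to the action. We show that it belongs to the action. In fact, in dimension $6$ the origami condition imposes no restriction at all on a much larger class of manifolds.

\begin{thm}\label{thmMain}
Every closed simply connected smooth $6$-manifold $M$ with torsion-free homology admits an origami form. If $b_2(M)>0$, then every nonzero class in $H^2(M;\Ro)$ is represented by an origami form.
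\end{thm}

No condition is imposed on the cubic form of $M$, on its characteristic classes, or on the cube of the chosen class. Each component of the fold can be taken to be $S^5$ or an $S^3$-bundle over $S^2$. To our knowledge, this is the first existence theorem for origami forms which covers all manifolds of such a class, with no symmetry or fibration assumed.

\begin{cor}\label{corToric}
Every quasitoric $6$-manifold and every smooth complete toric threefold admits an origami form. So do the manifolds constructed in \cite{ampz} for Theorem~\ref{thmAMPZ}, in every dimension $2n\geqslant 6$.
\end{cor}

The idea of the proof is as follows. Two origami manifolds can be summed along a common symplectic submanifold of any codimension. This is a case of the radial blow-up of \cite{cgp}, an origami analogue of Gompf's sum \cite{go}. In dimension $6$ symplectic spheres are abundant, by a theorem of Gromov. A sum along such a sphere with a manifold having the homology of $\CP^3$ preserves the homology groups, but changes the cubic form and the Pontryagin class. A similar gluing along lines is used for complex threefolds by Kato \cite{ka}. We show that three such summands produce every possible change of these invariants, up to one congruence modulo $2$ or $3$. The congruence is dealt with by the choice of the initial manifold.

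Section~\ref{sectPrelim} collects the facts we need about origami manifolds, $6$-manifolds and symplectic spheres. In section~\ref{sectSums} we construct the three summands and compute the effect of a sum. Section~\ref{sectProof} contains the algebraic statement, the construction of the initial manifolds, and the proof of Theorem~\ref{thmMain}. The limits of the method and some open problems are discussed in section~\ref{sectDiscussion}.

\section{Topological preliminaries}\label{sectPrelim}

\subsection{Origami manifolds}

A closed $2$-form $\omega$ on $M^{2n}$ is \emph{folded symplectic} if $\omega^n$ is transverse to the zero section, and the restriction of $\omega$ to the \emph{fold} $Z=\{\omega^n=0\}$ has rank $2n-2$. It is an \emph{origami form} if the kernel of $\omega|_Z$ is tangent to the orbits of a free circle action on $Z$. All our origami manifolds are closed and oriented.

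A component of $M\smallsetminus Z$ will be called a \emph{sheet}. A sheet $S$ is a symplectic manifold, so it has a Chern class $c_1(S)$. Its \emph{sign} is $+1$ if $\omega^n$ defines the given orientation on $S$, and $-1$ otherwise.

A closed hypersurface $Z$ in a symplectic manifold is called \emph{periodic} if the kernel of $\omega|_Z$ is tangent to the orbits of a free circle action. Then $\omega|_Z=\pi^*\sigma$, where $\sigma$ is a symplectic form on the base of $\pi\colon Z\to B=Z/S^1$. By the coisotropic neighborhood theorem, a collar on a given side of $Z$ is symplectomorphic to
\begin{equation}\label{eqCollar}
\bigl(Z\times[0,\delta),\ \pi^*\sigma+d(t\alpha)\bigr),
\end{equation}
where $\alpha$ is a connection form for a suitable direction of the action.

\begin{con}[Gluing, cf.\ \cite{cgp}]\label{conGlue}
Let $A_0$ and $A_1$ be compact domains in origami or symplectic manifolds, whose boundaries are connected periodic hypersurfaces lying in sheets. Suppose that a symplectomorphism between collars of $\partial A_0$ and $\partial A_1$ is given. Identify both collars with \eqref{eqCollar}.

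Attach $Z\times(-\sqrt\delta,\sqrt\delta)$ to $\inte A_0\sqcup\inte A_1$ by the map $(z,s)\mapsto(z,s^2)$, with values in $A_0$ for $s<0$ and in $A_1$ for $s>0$. The result is diffeomorphic to $A_0\cup_Z A_1$. The two given forms extend over $Z$ as
\begin{equation}\label{eqFoldForm}
\pi^*\sigma+d(s^2\alpha).
\end{equation}
The top power of this form is $2n\,s\,ds\wedge\alpha\wedge(\pi^*\sigma+s^2d\alpha)^{n-1}$, and its restriction to $s=0$ is $\pi^*\sigma$. Thus we get an origami form with one new fold component $Z$. The two sheets adjacent to $Z$ have opposite signs.
\end{con}

\begin{ex}\label{exDoubles}
The double of a symplectic domain with periodic boundary is an origami manifold. The ball gives $S^6$. The unit disc bundle in $T^*S^3$ has periodic boundary, since all geodesics of the round sphere are closed and have the same length. Its double is $S^3\times S^3$.
\end{ex}

\begin{ex}\label{exTubes}
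A neighborhood of a closed symplectic submanifold $V$ has a standard model in the normal bundle, in which scalar multiplication by the circle is Hamiltonian \cite{ms}. Small disc bundles in this model have periodic boundary. We call them \emph{tubes}. For a sphere $V$ in a $6$-manifold the model depends only on the area of $V$ and on the Chern number $c_1(V)=\langle c_1,[V]\rangle$ of the ambient manifold.

Removing equal tubes from two origami manifolds and gluing the complements gives their \emph{sum along $V$}. When $V$ is a point, this is the ordinary connected sum.
\end{ex}

\begin{lemma}\label{lemOpen}
Let $(X,\omega)$ be an origami manifold such that $\omega$ has the form \eqref{eqFoldForm} near the fold, with $H^1(B;\Ro)=0$. Then all classes in some open cone around $[\omega]$ are represented by origami forms, which are deformations of $\omega$ through origami forms with the same fold.
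\end{lemma}

\begin{proof}
By the Gysin sequence, $\pi^*\colon H^2(B;\Ro)\to H^2(Z;\Ro)$ is onto. Hence $H^2(X;\Ro)$ has a basis represented by closed forms $\eta_i$ which are pulled back from $B$ in a neighborhood of $Z$. Adding a small combination of the $\eta_i$ to $\omega$ only perturbs $\sigma$ in \eqref{eqFoldForm}. It also preserves nondegeneracy on the compact complement of this neighborhood. Finally, we may multiply the form by a positive constant.
\end{proof}

\subsection{Simply connected 6-manifolds}

For brevity, a closed oriented simply connected smooth $6$-manifold with torsion-free homology will be called \emph{admissible}. Let $M$ be admissible. Put $H=H_2(M;\Zo)$, so that $H^*=\Hom(H,\Zo)=H^2(M;\Zo)$. For $x,y,z,W\in H^*$ define
\[
\mu_M(x,y,z)=\langle xyz,[M]\rangle,\qquad
\Phi_M(W)=\frac{1}{48}\langle W^3-p_1(M)W,[M]\rangle .
\]
The polynomial $\Phi_M$ determines both $\mu_M$ and $p_1(M)$. If $W$ reduces to $w_2(M)$, then $\Phi_M(W)$ is the index of a $\mathrm{spin}^c$ Dirac operator, so it is an integer. For such $W$ the Wu formula, applied to $Sq^2(xy)$, gives
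\begin{equation}\label{eqWu}
\mu_M(x,x,y)+\mu_M(x,y,y)\equiv\mu_M(W,x,y)\pmod 2 .
\end{equation}
The number $b_3(M)$ is even. We use the classification of Wall \cite{wa} and Jupp \cite{ju} in the following form; see also Zhubr \cite{zh}.

\begin{prop}\label{propWJ}
Let $M$ and $M'$ be admissible, with $b_3(M)=b_3(M')$. Every isomorphism $H^2(M';\Zo)\to H^2(M;\Zo)$ which preserves $w_2$ and $\Phi$ is induced by an orientation-preserving diffeomorphism $M\to M'$.
\end{prop}

\begin{defin}
A sheet $S$ of an admissible origami manifold $X$ is called full if $S$ is simply connected and $H_2(S;\Zo)\to H_2(X;\Zo)$ is an isomorphism.
\end{defin}

If $S$ is full, we regard $c_1(S)$ as an element of $H^2(X;\Zo)$. It reduces to $w_2(X)$.

\subsection{Symplectic spheres}

Gromov's $h$-principle for isosymplectic embeddings (\cite[3.4.2]{gr}, \cite[Theorem 12.1.1]{em}) says the following. Let $f\colon V\to S$ be a smooth embedding of a closed symplectic manifold into a symplectic manifold, of codimension at least $4$. Suppose that $f^*[\omega_S]=[\omega_V]$, and that $df$ is homotopic through injective bundle maps to one which preserves the forms. Then $f$ is isotopic to an embedding which preserves the forms.

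\begin{lemma}\label{lemSpheres}
In a simply connected symplectic $6$-manifold $S$, every class $C\in H_2(S;\Zo)$ of positive area is represented by an embedded symplectic sphere.
\end{lemma}

\begin{proof}
By the Hurewicz theorem and general position, $C$ is represented by an embedding $f\colon S^2\to S$. Give $S^2$ the area of $C$. A form-preserving bundle map $TS^2\to f^*TS$ exists, since $U(3)/U(2)=S^5$ is $4$-connected. It is homotopic to $df$, since the Stiefel manifold of $2$-frames in $\Ro^6$ is $3$-connected. Now apply Gromov's theorem.
\end{proof}

Symplectic blow-up is a local operation \cite{ms}, so it can be performed inside a sheet. Let $X$ be admissible, and let $S$ be a positive full sheet with $c=c_1(S)$. Blow up a point or a symplectic sphere $\Gamma$ in $S$, with small size. The result $X'$ is admissible and has the same $b_3$. The blown-up sheet is full. We have $H^2(X';\Zo)=H^2(X;\Zo)\oplus\Zo E$, and the products of old classes do not change. For $x,y\in H^2(X;\Zo)$ the new products and the new Chern class $c'$ are
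\begin{align}
&Exy=E^2x=0,\quad E^3=1, && c'=c-2E &&\text{for a point},\label{eqBlowPoint}\\
&Exy=0,\quad E^2x=-x(\Gamma), && c'=c-E &&\text{for a sphere}.\label{eqBlowSphere}
\end{align}
Cycles disjoint from a neighborhood of the center keep their areas and Chern numbers.

\section{Sums along symplectic spheres}\label{sectSums}

We need summands with the homology of $\CP^3$ whose generating sphere has Chern number $2$, $3$ and $4$. The last two are symplectic. The first comes from the following construction.

\begin{con}[Sphere bundles]\label{conBundles}
Let $D_0$ be a closed ball in $\Co^2$. Let $D$ be either a second copy of $D_0$, or its symplectic blow-up at the center. Then $N=D\cup_{S^3}D_0$ is $S^4$ or $\overline{\CP}{}^2$ respectively.

Let $\rho\colon P\to N$ be an $S^2$-bundle with structure group $SO(3)$. Trivialize it over a neighborhood of $D_0$, and choose a connection which is trivial there. The coupling form $\Omega$ of this connection is a closed $2$-form on $P$, which restricts to the area form on each fiber \cite{ms}. Where the connection is trivial, $\Omega$ is pulled back from $S^2$.

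For large $K$ the form $\Omega+K\rho^*\omega_D$ is symplectic on $P|_D$. Near the boundary it agrees with the product form $\Omega+K\rho^*\omega_{D_0}$ on $D_0\times S^2$. The common boundary $S^3\times S^2$ is periodic, with base $S^2\times S^2$. So Construction~\ref{conGlue} gives an origami form on $P$.

The pair $(P,P|_D)$ has cells only in dimensions $4$ and $6$. Hence the sheet over $\inte D$ is full. Its Chern class is $v+\rho^*c_1(D)$, where $v$ is the Euler class of the vertical bundle. A fiber has positive area and Chern number $2$. We orient $P$ so that this sheet is positive.
\end{con}

\begin{con}[Three summands]\label{conBlocks}
Let $Y_4=\CP^3$, and let $Y_3\subset\CP^4$ be a smooth quadric, both with their K\"ahler forms. Let $Y_2$ be the total space of the twistor fibration $\CP^3\to S^4$, with the origami form of Construction~\ref{conBundles}. The fibers of this fibration are lines.

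Each $Y_r$ is admissible, with $b_2=1$ and $b_3=0$. It has a positive full sheet, in which the generator $\ell$ of $H_2$, the class of a line, has positive area and Chern number $r$. Let $x$ be the dual generator of $H^2$. The pair $(x^3,p_1x)$ equals $(1,4)$ for $\CP^3$ and $(2,2)$ for the quadric. Thus $\Phi_{Y_r}(tx)=\pm\varphi_r(t)$, where
\[
\varphi_2(t)=\varphi_4(t)=\frac{t^3-4t}{48},\qquad
\varphi_3(t)=\frac{2t^3-2t}{48}.
\]
The sign will not matter. Note that $\varphi_r(t)\in\Zo$ whenever $t\equiv r\pmod 2$.
\end{con}

Let $X$ be an admissible origami manifold, and let $S$ be a simply connected sheet of sign $\varepsilon$. Take a class $C\in H_2(S;\Zo)$ of positive area whose Chern number $r$ is $2$, $3$ or $4$. Rescale the form on $Y_r$ so that $\ell$ has the same area as $C$. Represent $C$ and $\ell$ by symplectic spheres, using Lemma~\ref{lemSpheres}. Let $X'$ be the sum of $X$ and $Y_r$ along these spheres, oriented compatibly with $X$.

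\begin{lemma}\label{lemSum}
The manifold $X'$ is admissible, and $b_3(X')=b_3(X)$. There is an identification $H_2(X';\Zo)=H_2(X;\Zo)$ which preserves $w_2$ and the class of the origami form, and for which
\begin{equation}\label{eqChange}
\Phi_{X'}(W)=\Phi_X(W)-\varepsilon\,\Phi_{Y_r}\bigl(W(C)\,x\bigr).
\end{equation}
Every sheet of $X$ survives in $X'$ with the same $\pi_1$, $H_2$, sign and Chern class. In addition, $X'$ has a simply connected sheet of sign $-\varepsilon$, containing a class of Chern number $r$ which maps to $C$.
\end{lemma}

\begin{proof}
Let $T$ be the common tube, and put $U=X\cup_TY_r$. Then $X'=U\smallsetminus\inte T$. Since $T$ is a $D^4$-bundle over $S^2$, the pair $(U,X')$ has cells only in dimensions $4$ and $6$. So $X'\to U$ induces isomorphisms on $\pi_1$ and $H_2$. For the same reason, removing $T$ from a sheet, or from $X$, changes neither $\pi_1$ nor $H_2$. This proves the assertions about sheets; the additional sheet comes from the full sheet of $Y_r$.

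The space $U$ is simply connected. The map $H_2(X)\to H_2(U)$ is an isomorphism, because $H_2(T)\to H_2(Y_r)$ is. This gives the identification. It is also induced by the inclusions of $X\smallsetminus T$ into $X$ and $X'$, so it preserves $w_2$ and the class of the form. Since $X'$ is simply connected and $H_2(X')$ is free, Poincar\'e duality shows that $X'$ is admissible. Also
\[
\chi(X')=\chi(X)+\chi(Y_r)-2\chi(S^2)=\chi(X),
\]
so $b_3$ does not change.

A class $W\in H^2(U)=H^2(X)$ restricts to $W(C)x$ on $Y_r$. In $H_6(U)$ we have $[X']=[X]-\varepsilon[Y_r]$. The tangent bundles of $X$ and $Y_r$ agree over $T$, so they form a bundle $\xi$ over $U$. The clutching maps of $\xi|_{X'}$ and $TX'$ along $\partial T$ differ by the reflection in the normal line of $\partial T$. This line bundle is trivial and $\partial T$ separates $X'$, so the two bundles are stably isomorphic. Evaluating $W^3-p_1(\xi)W$ on $[X']$ gives \eqref{eqChange}.
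\end{proof}

\begin{defin}
Let $H$ be a lattice and $c\in H^*$. For $C\in H$ with $r=c(C)\in\{2,3,4\}$, let $\varphi_C$ be the polynomial $W\mapsto\varphi_r(W(C))$ on $H^*$. Denote by $G(H,c)$ the additive group generated by all these polynomials.
\end{defin}

All elements of $G(H,c)$ take integer values on the coset $c+2H^*$.

\begin{prop}\label{propTwist}
Let $(X,\omega)$ be an admissible origami manifold with a full sheet $S$. Put $H=H_2(X;\Zo)$, $a=[\omega]$ and $c=c_1(S)$. Suppose that $a$ and $c$ are both positive on some class in $H$. Then for every $\Psi\in G(H,c)$ there is an admissible origami manifold $X'$ with the same $H$, $w_2$, $a$ and $b_3$, such that $\Phi_{X'}=\Phi_X+\Psi$.
\end{prop}

\begin{proof}
First we show that $G(H,c)$ is generated by those $\varphi_C$ for which $a(C)>0$. If $a$ vanishes on $\ker c$, then $a$ is a positive multiple of $c$, and there is nothing to prove. Otherwise choose $C'\in\ker c$ with $a(C')>0$. The expression $\varphi_{C+jC'}$ is a polynomial of degree at most $3$ in $j$, so its fourth differences vanish. Hence $\varphi_C$ is an integer combination of $\varphi_{C+jC'}$ for any four consecutive values of $j$. For large $j$ these classes have positive area.

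Now let $a(C)>0$. By Lemma~\ref{lemSum}, one sum in the sheet $S$ adds $\pm\varphi_C$ to $\Phi$, with some definite sign. It also creates a sheet of the opposite sign which contains the class $C$. Two further sums in this new sheet add $\mp2\varphi_C$, so the three sums together add $\mp\varphi_C$. Thus both $\varphi_C$ and $-\varphi_C$ can be added. The sheet $S$ remains full and keeps its Chern class, so the process can be repeated.
\end{proof}

\section{Proof of Theorem \ref{thmMain}}\label{sectProof}

The proof has two steps. First we show that $G(H,c)$ contains every polynomial which satisfies certain congruences. Then, for a given $M$, we find an origami manifold $X$ such that $\Phi_M-\Phi_X$ satisfies them.

\begin{prop}\label{propAlgebra}
Let $H$ be a nonzero lattice, and let $c\in H^*$. Let $\mu$ be an integral symmetric trilinear form on $H^*$, and let $p$ be a linear form on $H^*$. Suppose that
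\[
\Psi(W)=\frac{\mu(W,W,W)-p(W)}{48}
\]
is an integer for all $W\in c+2H^*$. Suppose also that
\begin{equation}\label{eqEven}
\mu(x,x,y)\equiv\mu(x,y,y)\pmod 2\qquad\text{for all }x,y\in H^*,
\end{equation}
and that one of the following holds:
\begin{enumerate}
\item[(a)] $c$ is primitive, and $\mu(c,x,y)$ is even for all $x,y\in H^*$;
\item[(b)] $c=2u$ with $u$ primitive, and $\mu(x,x,x)\equiv\mu(u,u,x)\pmod 3$ for all $x\in H^*$.
\end{enumerate}
Then $\Psi\in G(H,c)$.
\end{prop}

\begin{proof}
For $C\in H$ let $C^3$ denote the trilinear form $x(C)y(C)z(C)$. Let $\Lambda$ be the group generated by the forms $C^3$ with $c(C)\in\{2,4\}$ and the forms $2C^3$ with $c(C)=3$. These are the trilinear forms of the generators of $G(H,c)$. We first prove that $\mu\in\Lambda$.

Symmetric trilinear forms on $H^*$ are paired with homogeneous cubic polynomials $q$ on $H\otimes\Qo$ by the rule $\langle\mu,xyz\rangle=\mu(x,y,z)$. Over $\Qo$ this pairing is perfect, and $\langle C^3,q\rangle=q(C)$. A homogeneous cubic which vanishes at all lattice points of the hyperplane $c=2$ is zero. So $\Lambda$ is a lattice of full rank, and its dual lattice is
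\[
\Lambda^*=\{q\mid q(C)\in\Zo\text{ if }c(C)\in\{2,4\},\quad 2q(C)\in\Zo\text{ if }c(C)=3\}.
\]
Let $R$ be the group of all $q$ with $\langle\mu,q\rangle\in\Zo$. We have to show that $\Lambda^*\subset R$.

Every homogeneous cubic $q$ with integer values on all of $H$ lies in $R$. Indeed, write $q$ in the coordinates $x_i$ dual to a basis $e_i$ of $H$, and evaluate it at $e_i$, $e_i\pm e_j$ and $e_i+e_j+e_l$. This shows that $q$ is an integer combination of monomials and of the polynomials $(x_i^2x_j+x_ix_j^2)/2$. The latter lie in $R$ by \eqref{eqEven}.

\emph{Case (a).} Here $R$ contains $cxy/2$ for all $x,y\in H^*$. Choose integral coordinates $(c,\mathbf y)$ on $H$, and write $q\in\Lambda^*$ as
\[
q=bc^3+c^2q_1(\mathbf y)+c\,q_2(\mathbf y)+q_3(\mathbf y),
\]
where $q_i$ is homogeneous of degree $i$. Taking $\mathbf y=0$ we get $8b,54b\in\Zo$, so $2b\in\Zo$. Hence $bc^3\in R\cap\Lambda^*$, and we may assume that $b=0$. At any integral point $\mathbf y$, the conditions for $c=2,4,3$ say that
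\[
4q_1+2q_2+q_3,\qquad 16q_1+4q_2+q_3,\qquad 18q_1+6q_2+2q_3
\]
are integers. Eliminating $q_3$, we see that $12q_1+2q_2$ and $10q_1+2q_2$ are integers. Therefore $2q_1$, $2q_2$ and $q_3$ take integer values. Integer-valued linear and quadratic forms have integer coefficients. So $c^2q_1+cq_2$ is an integer combination of polynomials $cxy/2$. Also $q_3\in R$ by the previous paragraph. Thus $q\in R$.

\emph{Case (b).} Here $R$ contains $(x^3-u^2x)/3$ for all $x\in H^*$. Choose integral coordinates $(u,\mathbf y)$, and write $q=bu^3+u^2q_1+uq_2+q_3$. Membership in $\Lambda^*$ means that $q$ is integer-valued on the hyperplanes $u=1$ and $u=2$. In particular $b\in\Zo$, and we may assume that $b=0$. Evaluating $q$ at $(1,\mathbf y)$, $(1,-\mathbf y)$ and $(2,\mathbf y)$, we see that
\begin{equation}\label{eqThreeValues}
q_1+q_2+q_3,\qquad -q_1+q_2-q_3,\qquad 4q_1+2q_2+q_3
\end{equation}
are integers. Hence $2q_2$ and $3q_1+q_2$ are integers, and $z=6q_1$ belongs to $H^*$. The polynomials
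\[
\frac{z^3-u^2z}{3},\qquad\frac{u^2z+uz^2}{2}
\]
lie in $R\cap\Lambda^*$. Subtracting both from $q$, we may assume that $q_1=0$. Then \eqref{eqThreeValues} shows that $q_2$ and $q_3$ take integer values. So $q$ is integer-valued on $H$, and $q\in R$.

We have proved that $\mu\in\Lambda$. After subtracting an element of $G(H,c)$, we may therefore assume that $\Psi$ is linear. It is still integer-valued on $c+2H^*$. Hence $\Psi(W)=W(C')/2$ for some $C'\in H$ with $c(C')$ even. The group of such classes $C'$ is generated by the classes $C$ with $c(C)=2$. For each of these,
\[
\varphi_{2C}(W)-8\varphi_C(W)=\frac{W(C)}{2}.
\]
Thus $\Psi\in G(H,c)$.
\end{proof}

The congruences in (a) and (b) cannot be removed by sums with the manifolds $Y_r$, since all the generators of $G(H,c)$ satisfy them. They have to be built into the initial manifold.

\begin{con}[Initial manifolds of small rank]\label{conInitial}
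For $r=1,2$ let $X_r$ be the double of a tube around a symplectic sphere of Chern number $r$. It is an $S^4$-bundle over $S^2$. So it is admissible, with $b_2=1$, $b_3=0$ and $\mu=0$. Each half of the double is a full sheet.

Next take a generator $e$ of $H^2(\overline{\CP}{}^2;\Zo)$, and a line bundle $L$ with $c_1(L)=e$. Let $P$ be the projectivization of $L\oplus\underline{\Co}$, with the origami form of Construction~\ref{conBundles}. It has $b_2=2$ and $b_3=0$. Put $y=\rho^*e$. The Chern class of the full sheet is $c=v\pm y$. Since $v\equiv y\pmod2$ and $c$ takes the value $2$ on a fiber, $c=2u$ with $u$ primitive. The class $v^2$ is pulled back from the base. Hence $y^3=v^2y=0$ and $vy^2=-2$, and therefore
\begin{equation}\label{eqBundleDelta}
\mu_P(y,y,y)=0,\qquad\mu_P(u,u,y)=\pm1 .
\end{equation}

Each of $X_1$, $X_2$, $P$ has a connected fold whose base is an $S^2$-bundle over $S^2$. Each has a positive full sheet, containing a sphere $C_0$ of positive area and positive Chern number.
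\end{con}

\begin{prop}\label{propInitial}
Let $M$ be admissible, and let $a\in H^2(M;\Ro)$ be nonzero. Then there are an admissible origami manifold $(X,\omega)$ with $b_3(X)=0$, a full sheet of $X$ with Chern class $c$, and an identification $H_2(X;\Zo)=H_2(M;\Zo)$, such that:
\begin{enumerate}
\item[(1)] $w_2(X)=w_2(M)$, and $\mu=\mu_M-\mu_X$ satisfies \eqref{eqEven} and one of the conditions (a), (b) of Proposition~\ref{propAlgebra};
\item[(2)] $[\omega]=a$, and both $a$ and $c$ are positive on some homology class.
\end{enumerate}
\end{prop}

\begin{proof}
Put $k=b_2(M)$. We first arrange (1). All blow-ups below are made in the positive full sheet.

\emph{The case $w_2(M)\neq0$.} Consider the bilinear form $\theta_M(x,y)=\langle w_2xy,[M]\rangle$ on $H^2(M;\Zo/2)$. By \eqref{eqWu} it equals $\langle x^2y+xy^2,[M]\rangle$, so it is alternating. Choose a basis $x_1,\ldots,x_k$ of $H^2(M;\Zo/2)$ with $w_2(M)=x_1+\dots+x_k$.

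Start with $X_1$, and let $E_1$ be the generator of its second cohomology with $E_1(C_0)=1$. For $j=2,\ldots,k$ successively, blow up a symplectic sphere $\Gamma_j$ such that
\[
E_i(\Gamma_j)\equiv\theta_M(x_i,x_j)\pmod2\qquad\text{for all }i<j,
\]
and let $E_j$ be the new exceptional class. Such a sphere exists by Lemma~\ref{lemSpheres}. Indeed, any homology class acquires positive area after we add a large even multiple of $C_0$.

Let $X$ be the result. By \eqref{eqBlowSphere}, the class $c=E_1-E_2-\dots-E_k$ is primitive, and $\theta_X(E_i,E_j)=\theta_M(x_i,x_j)$. So the isomorphism $E_i\mapsto x_i$ of cohomology modulo $2$ preserves $w_2$ and $\theta$. It lifts to an integral isomorphism, since $GL_k(\Zo)\to GL_k(\Zo/2)$ is onto. By \eqref{eqWu}, every such lift satisfies (1), with condition (a).

\emph{The case $w_2(M)=0$.} Choose a primitive class $u_M\in H^2(M;\Zo)$, and put
\[
\delta_M(x)=\mu_M(x,x,x)-\mu_M(u_M,u_M,x)\pmod3 .
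\]
This is a linear form on $H^2(M;\Zo/3)$, and $\delta_M(u_M)=0$. For an origami manifold $X$ with a full sheet of Chern class $2u$, define $\delta_X$ in the same way, using $u$.

By \eqref{eqBlowPoint}, blowing up a point replaces $u$ by $u-E$, which is again primitive. The new form $\delta$ takes $x+mE$ to $\delta_X(x)+m^3-m=\delta_X(x)$. So it vanishes if and only if the old one does. Now $\delta_{X_2}=0$, while $\delta_P\neq0$ by \eqref{eqBundleDelta}.

If $\delta_M=0$, let $X$ be $X_2$ blown up at $k-1$ points. If $\delta_M\neq0$, then $k\geqslant2$, and we let $X$ be $P$ blown up at $k-2$ points. In both cases there is an isomorphism of cohomology modulo $3$ taking $(u,\delta_X)$ to $(u_M,\delta_M)$. It lifts to an integral isomorphism, since $GL_k(\Zo)\to GL_k(\Zo/3)$ is onto. Every such lift satisfies (b). Both manifolds are spin, so \eqref{eqEven} follows from \eqref{eqWu}.

\emph{The class of the form.} By Lemma~\ref{lemOpen}, there is an open cone $\mathcal C\subset H^2(X;\Ro)$ of classes of origami forms having the same full sheet and the same class $c$. We may assume that all classes in $\mathcal C$ are positive on $C_0$. It remains to choose the identification so that $a\in\mathcal C$.

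If $k=1$, then $\theta$ and $\delta$ vanish for both manifolds. So both possible identifications satisfy (1), and one of them puts $a$ in $\mathcal C$.

Let $k\geqslant2$. Property (1) is preserved if we compose the identification with an automorphism which is congruent to the identity modulo $6$. Choose a basis of $H^2(X;\Zo)$ whose first vector lies in $\mathcal C$, and write $a=(a_1,\ldots,a_k)$ in this basis. The transformations $a_i\mapsto a_i+6ma_j$, with $i\neq j$ and $m\in\Zo$, are automorphisms of this kind. Using at most one of them we make $a_2\neq0$. Using one more we make $a_1$ positive and arbitrarily large, without changing the other coordinates. Then $a\in\mathcal C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain}]
Orient $M$, and write $b_3(M)=2g$. If $b_2(M)=0$, then $M$ is the connected sum of $S^6$ with $g$ copies of $S^3\times S^3$, by Proposition~\ref{propWJ}. This is an origami manifold by Examples~\ref{exDoubles} and~\ref{exTubes}.

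Now let $a\in H^2(M;\Ro)$ be nonzero. Take $X$ and $c$ from Proposition~\ref{propInitial}, and put $H=H_2(M;\Zo)=H_2(X;\Zo)$. Both $\Phi_M$ and $\Phi_X$ are integer-valued on $c+2H^*$. By Proposition~\ref{propAlgebra}, $\Phi_M-\Phi_X\in G(H,c)$. So Proposition~\ref{propTwist} gives an admissible origami manifold $X'$ with $b_3(X')=0$, with form in the class $a$, and with
\[
w_2(X')=w_2(M),\qquad\Phi_{X'}=\Phi_M .
\]

Take the connected sum of $X'$ with $g$ copies of the origami manifold $S^3\times S^3$. This does not change $H$, $w_2$, $\Phi$ or the class of the form. By Proposition~\ref{propWJ}, the sum is diffeomorphic to $M$ by a map inducing our identification of second cohomology. The pullback of its origami form represents $a$.
\end{proof}

\begin{rem}
Each fold component used in the proof is the boundary of a ball, the boundary of a tube around a sphere, or $S^3\times S^2$. This justifies the description of the fold given in the Introduction.
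\end{rem}

\begin{proof}[Proof of Corollary \ref{corToric}]
Quasitoric manifolds \cite{dj} and smooth complete toric varieties \cite{fu} are simply connected and have torsion-free homology. So the first statement follows from Theorem~\ref{thmMain}. The examples of \cite{ampz} in dimension $2n>6$ are products of a quasitoric $6$-manifold with $(S^2)^{n-3}$. The product of an origami manifold with a closed symplectic manifold is again origami.
\end{proof}

\section{Discussion and open questions}\label{sectDiscussion}

\subsection{Torsion}
An oriented origami manifold is stably almost complex \cite{cgw}. For a $6$-manifold this means that $w_2$ has an integral lift. The condition is automatic for admissible manifolds, but not in the presence of torsion.

\begin{problem}
Does every closed simply connected almost complex $6$-manifold admit an origami form?
\end{problem}

Our proof does not settle this. It starts from a manifold in which one sheet carries all of $H_2$, and we do not know how to produce such manifolds with prescribed torsion and prescribed Betti numbers.

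\subsection{The zero class}
Sums along symplectic spheres require homology classes of positive area. This is why the zero class is excluded from Theorem~\ref{thmMain} when $b_2>0$.

\begin{problem}
Which admissible $6$-manifolds carry exact origami forms?
\end{problem}

\subsection{Higher dimensions}
Dimension $6$ is special in two ways. Spheres have codimension $4$, so they satisfy the $h$-principle and can be made disjoint. At the same time their homology classes suffice to control all the invariants in Proposition~\ref{propWJ}. The second property fails in higher dimensions.

\begin{problem}
Does every quasitoric manifold of dimension at least $8$ admit an origami form?
\end{problem}

\subsection{Symmetry}
The forms constructed here are not claimed to have any symmetry. By Theorem~\ref{thmAMPZ}, in general they cannot be invariant under the given torus action on a quasitoric manifold. In particular, we do not answer the question of \cite{ampz} about combinatorial restrictions on the orbit spaces of toric origami manifolds. Theorems~\ref{thmAMPZ} and~\ref{thmMain} suggest an intermediate question.

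\begin{problem}
Does every quasitoric $6$-manifold admit an origami form which is invariant under some circle subgroup of $T^3$?
\end{problem}

\end{document}
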